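\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\Q}{\mathcal{Q}}

\title{Odd Cycles Make Refuting Perfect Matchings in Expanders Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biswas and Nenadov proved that the Polynomial Calculus (PC) and Sum of Squares (SoS) proof systems need degree $\Omega(n/\log n)$ to refute the existence of a perfect matching, or of any regular spanning subgraph of odd degree, in a spectral expander with an odd number $n$ of vertices. We give a short and elementary proof of their theorem. In place of embedding a prescribed hard instance, we greedily pack short odd cycles, each of which acts as a parity constraint, and join them by single edges. The only results we quote are the Expander Mixing Lemma, Tutte's perfect matching theorem and Petersen's $2$-factor theorem.
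\end{abstract}

\section{Introduction}

Proof complexity, going back to Cook and Reckhow \cite{CR}, asks how hard it is to certify a true statement when only certain kinds of reasoning are allowed. A basic test for a proof system is whether it can count modulo two. For example, can it show that a graph with an odd number of vertices has no perfect matching? We consider this question for \emph{polynomial calculus (PC)} and \emph{sum of squares (SoS)}. Both systems refute sets of polynomial equations, and we measure a refutation by its degree.

For a graph $G$ and an integer $t$, let $\Card(G,\mathbf t)$ be the system
\[
  x_e(1-x_e)=0 \quad (e\in E(G)),
  \qquad\qquad
  \sum_{e\ni v}x_e=t \quad (v\in V(G)).
\]
Its real solutions are the $t$-regular spanning subgraphs of $G$, so there are none if $t$ and $|V(G)|$ are both odd. The case $t=1$ is the perfect matching formula. For $d$-regular $G$, the case $t=d/2$ is the even colouring formula, whose hardness on expanders was asked about by Buss and Nordstr\"om \cite[Open Problem 7.7]{BuN}.

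Buss, Grigoriev, Impagliazzo and Pitassi \cite{BGIP} constructed bounded degree graphs whose perfect matching formula needs linear PC degree. Austrin and Risse \cite{AR} proved a lower bound of $\Omega(n/\log n)$, in both systems, for random regular graphs of large constant degree. Biswas and Nenadov \cite{BN} then obtained this bound for every sufficiently good spectral expander. The purpose of this paper is a simpler proof of their result (see Section~\ref{sec:graphs} for $(n,d,\lambda)$-graphs).

\begin{theorem}[Hardness Of $\Card(G,\mathbf t)$, \cite{BN}]\label{thm:main}
There are absolute constants $c,n_0>0$ with the following property. Let $n\ge n_0$ be odd, let $G$ be an $(n,d,\lambda)$-graph with $\lambda<10^{-5}d$, and let $1\le t\le d$ be odd. Then every SoS refutation of $\Card(G,\mathbf t)$, and every PC refutation of it over a field of characteristic other than $2$, has degree at least $cn/\log n$.
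\end{theorem}

The hypotheses force $d$ to be even and large, and there is no upper restriction on $d$. Characteristic $2$ has to be excluded, here as in \cite{AR,BN}, since in that case the vertex equations add up to $0=1$.

\paragraph{Proof overview.}
As in \cite{AR,BN}, we place a hard formula inside a reserved set of vertices and satisfy all the equations elsewhere. The difference lies in how these two things are done.

The earlier proofs fix a hard graph in advance and embed a subdivision of it in which every path has odd length. This is the difficult step, for which \cite{BN} invokes a theorem of Dragani\'c, Krivelevich and Nenadov \cite{DKN}. We use no embedding theorem. An odd cycle with up to three suitably placed outgoing edges simulates the constraint that an odd number of these edges is chosen. Moreover, each of the three edges may be attached anywhere in a constant fraction of the cycle. Once short odd cycles cover linearly many vertices, the possible attachment points therefore form sets of linear size, and such sets are joined by \emph{single edges} of $G$. No paths have to be routed. We cannot prescribe which cycles get joined, but there is no need to: the resulting Tseitin formula is hard as soon as its graph has no sparse balanced cut, and a greedy choice ensures this.

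For the remaining equations, \cite{BN} uses the Lov\'asz Local Lemma and verifies both Tutte's perfect matching criterion and his $f$-factor criterion. We reserve vertices by a first moment argument, and we use perfect matchings only. Four of them extend our cycles and edges to a $4$-regular spanning subgraph, after which Petersen's theorem handles all values of $t$.

\medskip
Section~\ref{sec:prelims} contains the background, including a proof of the standard Tseitin lower bound in the form we need. Section~\ref{sec:cycles} finds and joins the odd cycles, and Section~\ref{sec:matching} deals with the rest of the graph. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Section~\ref{sec:related} discusses related work and a sharper bound for stronger expanders.

\section{Preliminaries}\label{sec:prelims}

\subsection{Proof Complexity Preliminaries}

Let $\Q$ be a set of polynomials, called axioms, over a field $\F$ of characteristic other than $2$. Each variable $x$ comes with a twin variable $\bar x$, and $\Q$ includes $x^2-x$, $\bar x^2-\bar x$ and $1-x-\bar x$.

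\begin{definition}[PC And SoS Refutations]
A \emph{PC refutation} of $\Q$ is a sequence of polynomials ending in $1$, each of which is an axiom, a linear combination of two earlier ones, or an earlier one multiplied by a variable. Its degree is the largest degree in the sequence. For $\F=\mathbb R$, an \emph{SoS refutation} is an identity $\sum_i h_ip_i+\sum_j s_j^2=-1$ with $p_i\in\Q$. Its degree is the largest of the numbers $\deg h_i+\deg p_i$ and $2\deg s_j$.
\end{definition}

Let $H$ be a loopless multigraph. For $S\subseteq V(H)$, the \emph{cut} $\partial S$ is the set of edges with exactly one endpoint in $S$.

\begin{definition}[Robust Graphs]\label{def:robust}
Suppose $m$ vertices of $H$ are marked, and call a set of vertices \emph{small} if it contains fewer than $m/3$ marked ones. We say that $H$ is \emph{$m$-robust} if it is connected, has maximum degree at most $3$, and the marks can be chosen so that $S$ or $V(H)\setminus S$ is small whenever $|\partial S|<m/10$.
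\end{definition}

Given $y\in\{\pm1\}^{E(H)}$, call an edge $e$ \emph{active} if $y_e=-1$, and call a vertex \emph{satisfied} if it meets an odd number of active edges. The Tseitin formula of $H$ asks for all vertices to be satisfied. The next lemma says that anything which locally simulates this formula is hard. It is the usual argument of \cite{BGIP,Gri} (see also \cite{BI,Sch}), with a balanced cut condition in the style of \cite{BW}. We include the proof to keep the paper self-contained.

\begin{lemma}[Tseitin Lower Bound]\label{lem:tseitin}
Let $H$ be $m$-robust with $m\ge100$. Let $\phi$ replace each variable of $\Q$ by a function $\{\pm1\}^{E(H)}\to\F$ of at most three coordinates. Suppose that for every axiom $p$ there is a vertex $a$ of $H$ such that $\phi(p)$ vanishes whenever $a$ is satisfied. Then every PC or SoS refutation of $\Q$ has degree at least $m/90$.
\end{lemma}

\begin{proof}
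Write functions on $\{\pm1\}^{E(H)}$ in the basis of monomials $y^A=\prod_{e\in A}y_e$, so that $y^Ay^{A'}=y^{A\triangle A'}$. Define a linear functional $L$ by
\[
  L(y^A)=\begin{cases}(-1)^{|S|}&\text{if $A=\partial S$ for a small set $S$,}\\ 0&\text{otherwise.}\end{cases}
\]
As $H$ is connected, $\partial S$ determines $S$ up to complementation. At most one of two complementary sets is small, so $L$ is well defined, and $L(1)=1$. We claim that for every monomial $u$ with $L(u)\ne0$,
\begin{equation}\label{eq:mult}
  L(ug)=L(u)L(g)\qquad\text{whenever $g$ and $ug$ have degree less than $m/10$.}
\end{equation}
It suffices to check this for $g=y^A$. Let $u=y^{\partial S}$ with $S$ small. If $A$ is not a cut, then neither is $A\triangle\partial S$, and both sides vanish. Otherwise $A=\partial T$ with $T$ small, by robustness, and $ug=y^{\partial(S\triangle T)}$. The set $S\triangle T$ has fewer than $2m/3$ marked vertices, so its complement is not small. By robustness $S\triangle T$ is small, which gives \eqref{eq:mult}.

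Suppose there is a refutation of degree less than $m/90$. Call a function \emph{low} if its degree is less than $m/30$. Functions of three coordinates are low, and so are the images under $\phi$ of all polynomials in the refutation. Below, \eqref{eq:mult} is only applied when $g$ and $ug$ are products of at most three low functions. Call $g$ \emph{null} if $L(qg)=0$ for all low $q$.

If $p$ is an axiom used in the refutation, then $g=\phi(p)$ is null. Indeed, let $a$ be the corresponding vertex and $u=y^{\partial\{a\}}$. Then $L(u)=-1$, and $ug=g$ because $g$ vanishes wherever $u=-1$. Hence $L(qg)=L(uqg)=-L(qg)$ for low $q$, and so $L(qg)=0$.

\emph{PC.} Linear combinations of null functions are null. Suppose $g$ is low and null, $x$ is a variable, $q$ is low, and $u$ is a monomial of $q\phi(x)$. If $L(uv)=0$ for all monomials $v$ of $g$, then $L(ug)=0$. If instead $L(uv)\neq0$ for some such $v$, then $L(ug)=L(uv)L(vg)=0$ by \eqref{eq:mult}. Thus $\phi(x)g$ is null. By induction the image of every line is null, which contradicts $L(1)=1$.

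\emph{SoS.} For low monomials, write $u\sim v$ if $L(uv)\ne0$. If $u\sim z$, then $L(uv)=L(uz)L(zv)$ for all low monomials $v$, by \eqref{eq:mult}. So $\sim$ is an equivalence relation, and $L(uv)=\sum_zL(uz)L(zv)$, where $z$ runs over one representative of each class. It follows that $L(s^2)=\sum_z L(zs)^2\ge0$ for all low $s$. Applying $L\circ\phi$ to the refutation gives $-1\ge0$.
\end{proof}

\subsection{Graph Theory Preliminaries}\label{sec:graphs}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$ satisfy $|\lambda_i|\le\lambda$ for $i\ge2$. We write $e(X,Y)$ for the number of pairs $(u,v)\in X\times Y$ that are adjacent in $G$. We use three classical results.

\begin{lemma}[Expander Mixing Lemma, \cite{AC}]\label{lem:eml}
In an $(n,d,\lambda)$-graph, all vertex sets $X,Y$ satisfy $\bigl|e(X,Y)-\frac dn|X||Y|\bigr|\le\lambda\sqrt{|X||Y|}$.
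\end{lemma}

\begin{lemma}[Tutte's Theorem, \cite{Tut}]\label{lem:tutte}
If a graph $G'$ of even order has no perfect matching, then for some $S\subseteq V(G')$ the graph $G'-S$ has at least $|S|+2$ components of odd order.
\end{lemma}

\begin{lemma}[Petersen's Theorem, \cite{Pet}]\label{lem:petersen}
The edges of a $2r$-regular graph can be partitioned into $r$ spanning $2$-regular subgraphs.
\end{lemma}

From now on $G$ is as in Theorem~\ref{thm:main}, and $n$ is sufficiently large. Since $n$ is odd, $d$ is even. A graph with an edge has $\lambda_n\le-1$, so $\lambda\ge1$ and $d>10^5$. Let $\ell$ be the least odd integer greater than $\log_2n$, and put
\[
  m=\lfloor10^{-12}n/\ell\rfloor .
\]

\section{Joining odd cycles}\label{sec:cycles}

In this section we find the subgraph of $G$ that will simulate a Tseitin formula. Its building blocks are short odd cycles.

\begin{lemma}[Odd Cycle Lemma]\label{lem:odd}
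If $|U|\ge n/20$, then $G[U]$ contains an odd cycle of length at most $\ell$.
\end{lemma}

\begin{proof}
Let $A_U$ be the adjacency matrix of $G[U]$. Its largest eigenvalue is at least $e(U,U)/|U|\ge d/20-\lambda\ge2\lambda$, by Lemma~\ref{lem:eml}. All its eigenvalues are at least $-\lambda$, as it is a principal submatrix of the adjacency matrix of $G$. Hence $\operatorname{tr}(A_U^\ell)\ge(2\lambda)^\ell-n\lambda^\ell>0$. So $G[U]$ has a closed walk of odd length $\ell$, and such a walk contains an odd cycle.
\end{proof}

For each odd cycle $C$, fix a partition of its vertices into three paths of odd order, with orders differing by at most $2$. The \emph{port} $P_i(C)$ consists of the first, third, fifth, \dots\ vertices of the $i$-th path. Each path has at least $(|C|-4)/3$ vertices, so $|C|\le6|P_i(C)|+1\le7|P_i(C)|$.

\begin{lemma}[Parity Gadget]\label{lem:gadget}
If $T$ consists of an odd number of vertices from distinct ports of $C$, then $C-T$ has a perfect matching.
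\end{lemma}

\begin{proof}
If $|T|=1$, then $C-T$ is a path of even order. If $|T|=3$, then each of the three paths is cut into two, possibly empty, paths of even order.
\end{proof}

The \emph{weight} of a family of vertex-disjoint odd cycles is their total length. If two disjoint subfamilies each have weight at least $n/1000$, then the union $X$ of the $i$-th ports of the first and the union $Y$ of the $j$-th ports of the second have size at least $n/7000$. For any $i,j$, Lemma~\ref{lem:eml} therefore gives
\begin{equation}\label{eq:ports}
  e(X,Y)\ge\frac{d}{2n}|X||Y|\ge10^{-8}dn.
\end{equation}

\begin{lemma}[Joining Lemma]\label{lem:join}
If $|B|\ge n/10$, then $G[B]$ contains an odd number of vertex-disjoint odd cycles and a set of edges, called \emph{links}, such that:
\begin{enumerate}
\item[(a)] each link joins ports of two different cycles, and each port meets at most one link;
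\item[(b)] the multigraph $H$ whose vertices are the cycles and whose edges are the links is $m$-robust.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal family of vertex-disjoint odd cycles of length at most $\ell$ in $G[B]$. By Lemma~\ref{lem:odd}, its weight is at least $n/20$. We use the first two ports to arrange many of these cycles in a path, and the third ports to destroy sparse cuts.

\paragraph{A path of cycles.}
Draw an arc from $C$ to $C'\neq C$ if $G$ has an edge between $P_2(C)$ and $P_1(C')$, and run depth-first search on this digraph, as in \cite{BKS}. At all times the stack is a directed path, and no arc leads from a finished cycle to an unvisited one. Stop when the weight of the finished cycles first reaches $n/1000$. It is then less than $n/1000+\ell$, and by \eqref{eq:ports} the unvisited cycles have weight less than $n/1000$. So the stack has weight at least $n/20-n/500-\ell\ge n/25+\ell$.

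Dropping its last cycle if necessary, we get a directed path with an odd number of cycles and weight at least $n/25$. Keep only these cycles, and choose one link for each arc of the path. Now cut successive segments off the path, ending each one as soon as its weight reaches $n/(50m)$. Since $\ell\le n/(50m)$, each segment has weight less than $n/(25m)$. We can thus cut off $m$ segments, which we call \emph{blocks}.

\paragraph{Links between third ports.}
A \emph{task} is a pair of disjoint sets of at least $m/10$ blocks each. There are at most $3^m$ tasks, and both sides of a task have weight at least $n/500$. An edge \emph{serves} a task if it joins a third port on one side to a third port on the other.

While some task is unserved, and for at most $2\cdot10^8m$ rounds, add as a link an edge between two unused third ports that serves as many unserved tasks as possible. Throughout, the cycles whose third port is used have weight at most $4\cdot10^8m\ell\le n/1000$. By \eqref{eq:ports}, every task can therefore be served by at least $10^{-8}dn$ edges between unused third ports. As $G$ has fewer than $dn$ edges, averaging shows that each new link serves at least a $10^{-8}$ fraction of the unserved tasks. Since
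\[
  3^m(1-10^{-8})^{2\cdot10^8m}\le(3/e^2)^m<1,
\]
every task is served in the end. Property (a) holds by construction, so $H$ has maximum degree at most $3$. It is connected because of the path.

\paragraph{No sparse balanced cut.}
Mark one cycle in each block. Suppose that $|\partial S|<m/10$ and that neither $S$ nor its complement is small. Discard the fewer than $m/5$ blocks that contain an endpoint of an edge of $\partial S$. Every remaining block is a path in $H$ with no edge in $\partial S$, so it lies on one side of the cut. Each side has at least $m/3-m/5>m/10$ remaining blocks, so these blocks form a task. The link serving this task lies in $\partial S$ and has its endpoints in remaining blocks, a contradiction.
\end{proof}

\section{Perfect matchings and a regular completion}\label{sec:matching}

It remains to satisfy the equations away from the cycles. First we choose the set $B$ so that the cycles cannot surround any vertex.

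\begin{lemma}[Reserved Set]\label{lem:reserve}
There is a set $B$ of at least $n/10$ vertices such that every vertex of $G$ has at most $d/2$ neighbours in $B$.
\end{lemma}

\begin{proof}
Select each vertex independently with probability $1/8$. A given vertex has more than $d/2$ selected neighbours with probability at most $2^d8^{-d/2}=2^{-d/2}$. Unselect all neighbours of all such vertices. The expected number of vertices still selected is at least $n/8-nd2^{-d/2}\ge n/10$.
\end{proof}

Fix such a set $B$. The next lemma is a variant of the Perfect Matching Lemma of \cite{BN}, and is also proved by combining Tutte's theorem with mixing.

\begin{lemma}[Matching Lemma]\label{lem:matching}
If $X\subseteq B$ has odd size and $R\subseteq G$ has maximum degree at most $4$, then $G'=G-E(R)-X$ has a perfect matching.
\end{lemma}

\begin{proof}
The graph $G'$ has even order and minimum degree at least $d/2-4$. If it has no perfect matching, then by Lemma~\ref{lem:tutte} some $G'-S$ has $k\ge|S|+2$ components. Let $Y$ be the union of the $\lfloor k/2\rfloor$ smallest ones. Then $Y\neq\emptyset$ and $|S|\le2|Y|$, and the other components contain a set $Z$ with $|Z|=|Y|$. All edges of $G$ between $Y$ and $Z$ lie in $R$, so $e(Y,Z)\le4|Y|$, and Lemma~\ref{lem:eml} gives $d|Y|/n\le\lambda+4$. All neighbours of $Y$ in $G'$ lie in $Y\cup S$, so by Lemma~\ref{lem:eml} again,
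\[
  (d/2-4)|Y|\le e(Y,Y\cup S)\le\frac{3d}{n}|Y|^2+2\lambda|Y|\le(5\lambda+12)|Y|.
\]
Thus $d\le10\lambda+32\le42\lambda$, a contradiction.
\end{proof}

\begin{lemma}[Completion Lemma]\label{lem:complete}
Let $K\subseteq G[B]$ have odd order and all degrees in $\{2,3\}$, with degree $3$ occurring. For every odd $1\le t\le d-3$, the graph $G-E(K)$ has a spanning subgraph $J$ in which the vertices of $K$ have degree $t-1$ and all other vertices have degree $t$.
\end{lemma}

\begin{proof}
The number of vertices of degree $3$ in $K$ is even and positive, so we can split them into two sets $T_1,T_2$ of odd size. Use Lemma~\ref{lem:matching} to choose, in turn, perfect matchings $M_1,M_2,M_3,M_4$ of
\[
  G-V(K),\qquad G-V(K),\qquad G-T_1,\qquad G-T_2,
\]
each edge-disjoint from $K$ and from the earlier ones. A vertex outside $K$ belongs to all four of these graphs, a vertex of degree $2$ in $K$ to two of them, and a vertex of degree $3$ to one. Hence the graph to be avoided always has maximum degree at most $4$, and $K\cup M_1\cup\dots\cup M_4$ is $4$-regular and spanning. The remaining edges of $G$ form a $(d-4)$-regular graph. By Lemma~\ref{lem:petersen}, it has a $(t-1)$-regular spanning subgraph. Adding $M_1$ to this subgraph gives $J$.
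\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $t$ is odd and $d$ is even, either $t\le d-3$ or $t=d-1$. Assume first that $t\le d-3$.

\begin{enumerate}
\item Take $B$ from Lemma~\ref{lem:reserve}, and take the cycles, the links and the $m$-robust multigraph $H$ from Lemma~\ref{lem:join}.

\item Let $K$ be the union of the cycles and the links. It has odd order, its degrees are $2$ or $3$, and it contains a link. Let $J$ be given by Lemma~\ref{lem:complete}.

\item For $y\in\{\pm1\}^{E(H)}$, let $J_y\subseteq G$ consist of $J$, the active links and, for each satisfied cycle $C$, a perfect matching of $C-T$, where $T$ is the set of endpoints of active links on $C$. Such a matching exists by Lemma~\ref{lem:gadget}, and we fix one for each pair $(C,T)$.
\end{enumerate}

Whether a given edge lies in $J_y$ depends on at most three coordinates of $y$. A vertex outside $K$ always has degree $t$ in $J_y$. A vertex on a satisfied cycle has $t-1$ edges from $J$ and exactly one more, so it also has degree $t$. For $t=d-1$, carry out the construction with $t=1$ and replace $J_y$ by $G-E(J_y)$; the same vertices then have degree $d-1$.

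Let $\phi(x_e)$ be the indicator function of $e\in E(J_y)$, and let $\phi(\bar x_e)=1-\phi(x_e)$. Then $\phi$ sends the Boolean axioms, the twin axioms and the equations at vertices outside $K$ to zero. It sends the equation at a vertex of a cycle $C$ to a function that vanishes whenever $C$ is satisfied. By Lemma~\ref{lem:tseitin}, every PC or SoS refutation of $\Card(G,\mathbf t)$ has degree at least $m/90=\Omega(n/\log n)$.
\end{proof}

\section{Related Work And Concluding Remarks}\label{sec:related}

Embedding a known hard instance is an established way to prove lower bounds for whole classes of graphs; see \cite{PRST,GIRS} for Tseitin formulas in bounded depth Frege systems. For matchings, Austrin and Risse \cite{AR} proved their own theorem on topological minors with parity constraints, and Biswas and Nenadov \cite{BN} replaced it by the result of \cite{DKN}. That result rests on the tree embedding method of Friedman and Pippenger \cite{FP}, combined with roll-backs. Shekhovtsov, Sokolov and Zakharov \cite{SSZ} recently extended this method to prove resolution lower bounds for cycle formulas on expanders. Embedding a prescribed instance has the advantage of transferring its bounded depth Frege hardness as well. We make no claim about that system.

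Several of our ingredients are borrowed. The plan of reserving a set and completing with a matching and $2$-factors is from \cite{AR}, and the use of Tutte's theorem with mixing follows \cite{BN}. Gadget reductions from Tseitin formulas to matchings go back to \cite{BGIP}. The gadget of Lemma~\ref{lem:gadget} is a subdivided triangle, and triangles play the same role in Fisher's dimer solution of the Ising model \cite{Fis}. The depth-first search argument is a weighted form of one by Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}. Cutting a long path into segments is a familiar way of finding minors in expanders (see \cite{KS}), and the tasks are served by the greedy set cover algorithm. What we add is the observation that large ports make routing unnecessary, together with the completion through a $4$-regular subgraph.

The logarithm enters only through Lemma~\ref{lem:odd}, and the same proof gives more when $r=d/\lambda$ is large. The top eigenvalue in that lemma is at least $(r/20-1)\lambda\ge\sqrt r\,\lambda$, so we may take $\ell$ to be the least odd integer greater than $2\log n/\log r$. Since $r<n$, this is at most $4\log n/\log r$. With no other change, the bound in Theorem~\ref{thm:main} becomes
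\[
  \Omega\!\left(\frac{n\log(d/\lambda)}{\log n}\right),
\]
which is linear in $n$ when $d/\lambda\ge n^{\Omega(1)}$. A similar dependence on the spectral ratio appears in the disjoint paths theorem of \cite{DKN}. On the other hand, a graph of logarithmic girth has only $O(n/\log n)$ disjoint cycles, so our construction cannot give a linear bound for all expanders of constant degree. The question in \cite{BN} of whether such a bound holds is not settled here.

\end{document}
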